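\documentclass[a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\providecommand{\MSC}[1]{\textbf{\textit{MSC---}} #1}
\newcommand{\OK}{\mathcal{O}_K}
\newcommand{\ph}{\mathfrak{p}_L^h}
\newcommand{\Ah}{\mathfrak{A}_{L/K}(h)}
\newcommand{\Lt}{\widetilde{L}}
\newcommand{\wt}{\widetilde{w}}
\newcommand{\cc}{\mathfrak{c}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}

\title{A short proof of the freeness criteria for ideals in\\ degree $p$ extensions of $p$-adic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a ramified extension $L/K$ of $p$-adic fields of odd prime degree $p$, Gil-Mu\~noz has recently determined the associated order of each fractional ideal of $L$ in the unique Hopf-Galois structure, and has decided when the ideal is free over it. We give a short self-contained proof of these results. It uses neither scaffolds nor a defining equation for $L/K$, and it does not require the normal closure to be totally ramified. Outside the maximally ramified case, one comparison of determinants gives a numerical criterion for freeness that is valid for all ideals. The continued fraction criteria then follow from a single statement about remainders modulo $p$.
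\end{abstract}

\MSC{11S15, 12F10, 16T05}

\section{Introduction}

Throughout, $p$ is an odd prime and $L/K$ is a ramified extension of degree $p$ of $p$-adic fields, with normal closure $\Lt$. There is exactly one Hopf-Galois structure $H$ on $L/K$, which is the group algebra when $L/K$ is Galois. Each fractional ideal $\ph$ is a module over its associated order
$$\Ah=\{\gamma\in H\mid\gamma\cdot\ph\subseteq\ph\},$$
and one asks when this module is free. Multiplication by a uniformizer $\pi_K$ commutes with $H$, so it suffices to take $0\leq h\leq p-1$. The answer involves $e=v_K(p)$, the ramification jump $\ell\in\mathbb{Q}\cap\mathbb{Z}_p$ of $L/K$, and the residue $a\in\{0,\dots,p-1\}$ of $\ell$ modulo $p$. The extension is called maximally ramified if $a=0$, and typical otherwise. In the typical case we write
$$\frac{a}{p}=[0;a_1,\dots,a_n],\qquad a_n\geq2.$$

The first results concern Galois extensions. For these, F.~Bertrandias, J.-P.~Bertrandias and Ferton \cite{BBF,BF} settled the case $h=0$: in a typical extension, the ring of integers is free exactly when $n\leq2$ if $\ell<\frac{pe}{p-1}-1$, and exactly when $n\leq4$ otherwise. Del Corso, Ferri and Lombardo \cite{DFL} reproved the first statement by minimizing a module index. Ferton \cite{Ferton} treated all ideals of a typical extension whose jump is not too close to $\frac{pe}{p-1}$. Counterparts in characteristic $p$ can be found in \cite{dST,Huynh,Marklove}. The scaffolds of Byott, Childs and Elder \cite{BCE} give a numerical criterion in both characteristics, and Marklove \cite{Marklove} verified that it agrees with Ferton's.

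For extensions that need not be Galois, Childs \cite{Childs} described $H$ by means of the theory of Tate and Oort \cite{TO}. Elder \cite{Elder} found defining equations for typical extensions and used them to construct scaffolds. Building on this, Gil-Mu\~noz dealt with the ring of integers in \cite{GM1} and with the other ideals in \cite{GM2}. Our purpose is to give a simpler proof of the main theorem of the latter paper, which reads as follows.

\begin{thm}[{\cite[Theorem 1.3]{GM2}}]\label{thm:main}
Let $0\leq h\leq p-1$.
\begin{enumerate}[label=\arabic*)]
\item\label{main1} For $a=0$, the order $\Ah$ is maximal in $H$, and $\ph$ is free over it.
\item\label{main2} For $1\leq h\leq a$, the ideal $\ph$ is free over $\Ah$ precisely in the following cases:
\begin{enumerate}[label=\alph*)]
\item $n$ is even and $h\in\{a-a_n,a\}$;
\item $n$ is odd and $h\geq a-\frac{a_n}{2}$.
\end{enumerate}
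\item\label{main3} For $h>a$ and $\ell<\frac{pe}{p-1}-1$, the ideal $\ph$ is free over $\Ah$ precisely when $a=1$ and $h>\frac{p+1}{2}$.
\end{enumerate}
\end{thm}

On the way we prove the two companion theorems of \cite{GM2}, which need more notation. In Section \ref{sec:hopf} we recall the generator $\Psi$ of $H$, which satisfies $\Psi^p=\lambda\Psi$ with $\lambda\in K^\times$. Let $e'=e(\Lt/L)$, let $c$ be the remainder of $e'\ell$ modulo $e'$, and put $b=\ell-\frac{pc}{e'}$. Let $m$ be the remainder of $a-h$ modulo $p$; this is the number $a'-h$ of \cite{GM2}. For $0\leq i,j\leq p-1$, and omitting $h$ from the notation, set
$$d(j)=\Big\lfloor\frac{m+jb}{p}\Big\rfloor,\qquad
W(i,j)=\begin{cases}
d(i+j)-d(j)&\text{if }i+j\leq p-1,\\
v_K(\lambda)+d(i+j+1-p)-d(j)&\text{if }i+j\geq p,
\end{cases}$$
and $\wt(i)=\min_{0\leq j\leq p-1}W(i,j)$. An index $0\leq s\leq p-1$ is a \emph{common minimizer} if $W(i,s)=\wt(i)$ for all $0\leq i\leq p-1$.

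\begin{thm}[{cf.\ \cite[Theorem 1.4]{GM2}}]\label{thm:minimizer}
For $a\neq0$ and any $h$, the ideal $\ph$ is free over $\Ah$ if and only if a common minimizer exists.
\end{thm}

\begin{thm}[{\cite[Theorem 1.5]{GM2}}]\label{thm:order}
For $a\neq0$, the elements $\pi_K^{-\wt(i)}\Psi^i$ with $0\leq i\leq p-1$ form a basis of $\Ah$ over $\OK$.
\end{thm}

In \cite{GM2} the three theorems are stated for $\Lt/K$ totally ramified, and the general case is reduced to this one by descent. Theorem \ref{thm:minimizer} is stated there for the exceptional case $h>a$, $\ell\geq\frac{pe}{p-1}-1$. We need neither restriction. The criterion $n\leq4$ for $h=0$ is not part of these theorems, and we do not reprove it.

The proof is simpler than that of \cite{GM2} in three places.
\begin{itemize}
\item Up to a scalar, $\Psi$ is $\sigma-1$ times a unit of $\mathbb{Z}_p[\sigma]$, where $\sigma\in\mathrm{Gal}(\Lt/K)$ has order $p$. Its effect on valuations can therefore be read off at once. This replaces Elder's defining equation and scaffold, the descent, and the Kummer theory used for $a=0$.
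\item Necessary conditions for freeness are obtained in \cite{GM2} by three methods, according to $h$ and $\ell$: the main theorem of \cite{BCE}, the computation of a Jacobson radical, and the inversion of a graded ideal. Here one comparison of determinants covers all three ranges.
\item In terms of $m$, statements \ref{main2} and \ref{main3} of Theorem \ref{thm:main} are the same condition. Their two case analyses in \cite[Section 9]{GM2} are replaced by Proposition \ref{pro:remainders}, whose main step tests two pairs of integers for each parity of $n$.
\end{itemize}

Several ingredients come from earlier work. The estimate for $\sigma-1$, and the transfer of an ideal to a lattice in $H$ through an element of valuation congruent to $a$, are classical in the Galois case; see \cite{BF,Ferton} and \cite[Example 2.8]{BCE}. Our proofs of Theorem \ref{thm:order} and of sufficiency in Theorem \ref{thm:minimizer} condense those of \cite[Section 10]{GM2}. The passage to remainders in Section \ref{sec:ineq}, and the inversion of $a$ modulo $p$ by a convergent, also occur in \cite[Section 9]{GM2}. Looking for a generator among the elements of least index is in the spirit of \cite{DFL}.

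\subsection*{Structure of the paper}

Section \ref{sec:prelim} lists the standard facts that we quote. Section \ref{sec:hopf} describes $\Psi$ and its action, and Section \ref{sec:max} deduces Theorem \ref{thm:main} \ref{main1}. Theorems \ref{thm:minimizer} and \ref{thm:order} are proved in Section \ref{sec:typical}, and the rest of Theorem \ref{thm:main} in Section \ref{sec:ineq}.

\section{Preliminaries}\label{sec:prelim}

For a $p$-adic field $F$, the symbols $\mathcal{O}_F$, $\mathfrak{p}_F$, $\pi_F$ have their usual meaning, and the valuation $v_F$, normalized by $v_F(\pi_F)=1$, is extended to an algebraic closure. The remainder of an integer $x$ modulo $p$ is denoted by $[x]_p$.

\subsection{Extensions of degree $p$}

For the following facts see \cite[\S2]{Childs} and \cite[\S\S2--3]{Elder}. The group $\mathrm{Gal}(\Lt/K)$ is solvable and transitive of degree $p$. It is therefore $J\rtimes\langle\tau\rangle$, where $J=\langle\sigma\rangle$ has order $p$, the group $\langle\tau\rangle=\mathrm{Gal}(\Lt/L)$ has order $r\mid p-1$, and $\tau\sigma\tau^{-1}=\sigma^g$ with $g$ of order $r$ modulo $p$. Put $M=\Lt^J$. The cyclic extension $\Lt/M$ is totally ramified, and $e(M/K)=e'$ divides $r$. If $t\geq1$ is the ramification jump of $\Lt/M$, then $\ell=t/e'$.

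Let $\tau$ act on $M[J]$ through its Galois action on $M$ and by conjugation on $J$. Then $H$ is the algebra of fixed points. It acts faithfully on $L$, by restriction of the action of $M[J]$ on $\Lt$.

\subsection{Continued fractions}

Suppose that $a\neq0$. Let $q_i$ be the denominator of the $i$-th convergent of $\frac ap$, with $q_{-1}=0$ and $q_0=1$, and put $q=q_{n-1}$. The usual identities for convergents \cite[Chapter X]{HW} give
$$aq\equiv(-1)^{n-1}\pmod p,\qquad p=a_nq+q_{n-2}.$$
We have $0<q_{n-2}\leq q$ for even $n$, and $0\leq q_{n-2}<q$ for odd $n$. Thus
\begin{equation}\label{eq:cf}
a_nq<p\leq(a_n+1)q\quad(n\text{ even}),\qquad a_nq\leq p<(a_n+1)q\quad(n\text{ odd}).
\end{equation}
In particular $2q<p$. If $a=1$, then $n=1$ and $a_n=p$. If $a>1$, then $a_n\leq a$.

\section{The Hopf-Galois structure and its action}\label{sec:hopf}

Let $\chi\colon(\mathbb{Z}/p\mathbb{Z})^\times\to\mathbb{Z}_p^\times$ be the Teichm\"uller character. By Hilbert's Theorem 90 there is $y\in M^\times$ with $\tau(y)=\chi(g)y$. We scale it by a power of $\pi_K$ so that $0\leq v_M(y)<e'$. As in \cite{Elder,GM2}, put
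$$\Phi=-\sum_{k=1}^{p-1}\chi(k)^{-1}\sigma^k\in\mathbb{Z}_p[J],\qquad\Psi=y^{-1}\Phi.$$
Since $\sum_k\chi(k)^{-1}=0$, we have
\begin{equation}\label{eq:factor}
\Phi=u(\sigma-1),\qquad u=-\sum_{k=1}^{p-1}\chi(k)^{-1}(1+\sigma+\dots+\sigma^{k-1}).
\end{equation}
The ring $\mathbb{Z}_p[J]$ is local with maximal ideal $(p,\sigma-1)$. Modulo this ideal $u\equiv-\sum_k\chi(k)^{-1}k\equiv1$, so $u$ is a unit.

The next statement is known \cite{TO,Childs,GM1}. We prove it by the classical argument for Gauss sums.

\begin{pro}\label{pro:generator}
The powers $1,\Psi,\dots,\Psi^{p-1}$ form a $K$-basis of $H$, and $\Psi^p=\lambda\Psi$, where $\lambda=\varepsilon p/y^{p-1}\in K^\times$ for some $\varepsilon\in\mathbb{Z}_p^\times$.
\end{pro}
\begin{proof}
Identify $\mathbb{Q}_p[J]$ with $\mathbb{Q}_p\times\mathbb{Q}_p(\zeta_p)$ by $\sigma\mapsto(1,\zeta_p)$. By \eqref{eq:factor}, $\Phi=(0,\varpi)$ with $\varpi$ a uniformizer of $\mathbb{Q}_p(\zeta_p)$. The automorphism $\sigma\mapsto\sigma^k$ multiplies $\Phi$ by $\chi(k)$. Hence $\varpi^{p-1}$ lies in $\mathbb{Q}_p$, and it equals $\varepsilon p$ for a unit $\varepsilon$. The minimal polynomial of $\Phi$ is then $X^p-\varepsilon pX$. So $\Psi^p=\lambda\Psi$, and $1,\Psi,\dots,\Psi^{p-1}$ is an $M$-basis of $M[J]$. Finally, $\tau$ multiplies both $\Phi$ and $y$ by $\chi(g)$, so it fixes $\Psi$ and $\lambda$. Its fixed points in $M[J]$ are therefore the $K$-linear combinations of this basis.
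\end{proof}

Put $b=\ell-v_L(y)$. We check in Corollary \ref{coro:c} that this is the number defined in the introduction.

\begin{lem}\label{lem:valuation}
For $x\in L^\times$ we have $v_L(\Psi\cdot x)\geq v_L(x)+b$, with equality if $p\nmid v_L(x)$.
\end{lem}
\begin{proof}
Let $\Pi$ be a uniformizer of $\Lt$, and write $x=\Pi^kx_0$ with $k=e'v_L(x)$ and $x_0$ a unit. By the definition of $t$, we have $\sigma(\Pi)/\Pi=1+\eta$ with $v_{\Lt}(\eta)=t$, and $\sigma(x_0)/x_0\equiv1\pmod{\Pi^{t+1}}$. Hence $\sigma(x)/x\equiv1+k\eta\pmod{\Pi^{t+1}}$. This shows that $v_L(\sigma(x)-x)\geq v_L(x)+\ell$, with equality if $p\nmid k$. Neither $u$ nor $u^{-1}$ can lower a valuation, since both lie in $\mathbb{Z}_p[J]$. So $u$ preserves valuations, and the claim follows from $\Psi=y^{-1}u(\sigma-1)$.
\end{proof}

By the formulas for $\lambda$ and $b$, the number $\cc=pe-(p-1)\ell$ can also be written as
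\begin{equation}\label{eq:c}
\cc=pv_K(\lambda)-(p-1)b.
\end{equation}

\begin{coro}\label{coro:c}
The number $b$ is an integer congruent to $a$ modulo $p$, and $b=\ell-\frac{pc}{e'}$. Moreover $\cc\geq a$, and $\cc=0$ if $a=0$.
\end{coro}
\begin{proof}
Taking $x=\pi_L$ in Lemma \ref{lem:valuation} shows that $b\in\mathbb{Z}$. Reducing the equality $e'\ell=e'b+pv_M(y)$ modulo $p$ gives $b\equiv a$. Reducing it modulo $e'$, which divides $p-1$, gives $v_M(y)=c$. Applying the lemma $p$ times, we obtain
$$pv_K(\lambda)+1+b=v_L(\lambda\Psi\cdot\pi_L)=v_L(\Psi^p\cdot\pi_L)\geq1+pb,$$
with equality if $p\mid b$. Thus $\cc\geq0$, with equality if $a=0$. By \eqref{eq:c}, $\cc$ is an integer congruent to $a$ modulo $p$, so $\cc\geq a$.
\end{proof}

\section{The maximally ramified case}\label{sec:max}

\begin{proof}[Proof of Theorem \ref{thm:main} \ref{main1}]
If $a=0$, then $p\mid b$, and $\Psi_0=\pi_K^{-b/p}\Psi$ lies in $\Ah$ by Lemma \ref{lem:valuation}. Its minimal polynomial is $X^p-\lambda_0X$, where $v_K(\lambda_0)=\cc/p=0$. This polynomial is separable modulo $\pi_K$, so $\OK[\Psi_0]$ has unit discriminant and is the maximal order of $H$. It therefore equals $\Ah$.

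The maximal order is a product of discrete valuation rings, and $\ph$ splits accordingly into free modules over the factors. None of these modules is zero, as $H$ acts faithfully. Since $\dim_KL=\dim_KH$, each has rank one.
\end{proof}

\section{The typical case}\label{sec:typical}

From now on $a\neq0$. We write $A=\Ah$ and
$$f_j=\pi_K^{-d(j)}\Psi^j,\qquad r_j=m+jb-pd(j)=[m+ja]_p\qquad(0\leq j\leq p-1).$$
Note that $f_0=1$. Let $I$ be the $\OK$-lattice in $H$ with basis $f_0,\dots,f_{p-1}$.

\subsection{The associated order}

\begin{lem}\label{lem:lattice}
We have $A=\{\gamma\in H\mid\gamma I\subseteq I\}$, and $\ph\cong I$ as $A$-modules.
\end{lem}
\begin{proof}
Let $\theta=\pi_L^{h+m}$. The integer $h+m+jb\equiv(j+1)a\pmod p$ is prime to $p$ for $0\leq j\leq p-2$. Hence Lemma \ref{lem:valuation} gives $v_L(\Psi^j\cdot\theta)=h+m+jb$ for $0\leq j\leq p-1$, that is, $v_L(f_j\cdot\theta)=h+r_j$. These valuations are $h,\dots,h+p-1$ in some order, so the $f_j\cdot\theta$ form an $\OK$-basis of $\ph$. Thus $\gamma\mapsto\gamma\cdot\theta$ is an isomorphism of $H$-modules $H\to L$ that carries $I$ onto $\ph$.
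\end{proof}

Put $i\oplus j=i+j$ if $i+j\leq p-1$, and $i\oplus j=i+j+1-p$ otherwise. For each $0\leq j\leq p-1$, the map $i\mapsto i\oplus j$ permutes $\{1,\dots,p-1\}$. The relation $\Psi^p=\lambda\Psi$ gives
\begin{equation}\label{eq:product}
\Psi^if_j\in\OK^\times\,\pi_K^{W(i,j)}f_{i\oplus j}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:order}]
Let $\gamma=\sum_{i=0}^{p-1}\gamma_i\Psi^i$ with $\gamma_i\in K$. Since $1\in I$, we have $\OK\subseteq A\subseteq I$. So $\gamma\in A$ if and only if $\gamma_0\in\OK$ and $\sum_{i\geq1}\gamma_i\Psi^if_j\in I$ for every $j$. By \eqref{eq:product}, the terms of this sum are multiples of distinct basis vectors of $I$. The second condition thus says that $v_K(\gamma_i)\geq-W(i,j)$ for all $i\geq1$ and all $j$. As $\wt(0)=0$, the theorem follows.
\end{proof}

\subsection{A criterion for freeness}

Let $H^+=\bigoplus_{i=1}^{p-1}K\Psi^i$, which is an ideal of $H$, and put $A^+=A\cap H^+$ and $I^+=I\cap H^+$. Then $A=\OK\oplus A^+$ and $I=\OK\oplus I^+$. By Theorem \ref{thm:order} and \eqref{eq:product}, the lattice $A^+f_s\subseteq I^+$ has basis $\pi_K^{W(i,s)-\wt(i)}f_{i\oplus s}$, $1\leq i\leq p-1$. Since $W(0,s)=0=\wt(0)$, we conclude that
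\begin{equation}\label{eq:minimizer}
s\text{ is a common minimizer}\iff A^+f_s=I^+.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:minimizer}]
The lattices $A$ and $I$ have the same rank. By Lemma \ref{lem:lattice}, freeness therefore means that $I=A\gamma$ for some $\gamma\in I$.

Suppose that $I=A\gamma$. As $1\in I$, the element $\gamma$ is invertible in $H$, and so $I^+=A^+\gamma$. For $\delta\in H$, let $N(\delta)$ be the determinant of multiplication by $\delta$ on $H^+$. The characteristic polynomial of $\Psi$ on $H^+$ is $X^{p-1}-\lambda$. Viewing $\delta$ as a polynomial in $\Psi$, we thus have
$$N(\delta)=\prod_{z^{p-1}=\lambda}\delta(z).$$
The valuation $v_K(f_j(z))=\frac{j}{p-1}v_K(\lambda)-d(j)$ does not depend on the root $z$. Let $s$ be an index $0\leq j\leq p-1$ at which it is least. Since $\gamma$ is an $\OK$-linear combination of the $f_j$, we get $v_K(\gamma(z))\geq v_K(f_s(z))$ for every $z$. Now $A^+f_s\subseteq I^+=A^+\gamma$, and the quotient has $\OK$-length
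$$v_K(N(f_s))-v_K(N(\gamma))\leq0.$$
Hence $A^+f_s=I^+$, and $s$ is a common minimizer by \eqref{eq:minimizer}.

Conversely, let $s$ be a common minimizer, so that $A^+f_s=I^+$. If $s=0$, then $A=I$. If $s\geq1$, then $\wt(p-1)=W(p-1,s)=v_K(\lambda)$, so $P=1-\lambda^{-1}\Psi^{p-1}$ lies in $A\subseteq I$. Put $\gamma=P+f_s\in1+I^+$. Since $P$ annihilates $H^+$,
$$A\gamma=\OK\gamma+A^+f_s=\OK\gamma+I^+=I,$$
as required.
\end{proof}

\begin{coro}\label{coro:superadditive}
If $\cc>m$, then $\ph$ is free over $A$ if and only if
\begin{equation}\label{eq:super}
d(i)+d(j)\leq d(i+j)\quad\text{for all }i,j\geq0\text{ with }i+j\leq p-1.
\end{equation}
\end{coro}
\begin{proof}
By \eqref{eq:c}, for every $s\geq1$ we have
$$W(p-1,0)=d(p-1)\leq v_K(\lambda)+\frac{m-\cc}{p}<v_K(\lambda)=W(p-1,s).$$
So only $0$ can be a common minimizer, and freeness means that $d(i)\leq W(i,j)$ for all $i,j$. For $i+j\leq p-1$ this is \eqref{eq:super}. For $i+j\geq p$ it always holds, because
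\begin{equation}\label{eq:wrap}
v_K(\lambda)+d(i+j+1-p)=\Big\lfloor\frac{(m+ib)+(\cc+jb)}{p}\Big\rfloor\geq d(i)+d(j)
\end{equation}
by \eqref{eq:c} and $\cc\geq m$.
\end{proof}

\begin{rmk}\normalfont
Inequality \eqref{eq:wrap} needs only $\cc\geq m$, which holds if $0\leq h\leq a$ or $\ell<\frac{pe}{p-1}-1$. In these cases the minimum defining $\wt(i)$ may be taken over $j\leq p-1-i$. This gives the second description of $A$ stated after \cite[Theorem 1.5]{GM2}.
\end{rmk}

\section{The inequalities $d(i)+d(j)\leq d(i+j)$}\label{sec:ineq}

It remains to decide when \eqref{eq:super} holds. Recall that $q=q_{n-1}$ and $2q<p$.

\begin{pro}\label{pro:remainders}
Let $0\leq m\leq p-1$. Then \eqref{eq:super} holds if and only if either $n$ is even and $m\in\{0,a_n\}$, or $n$ is odd and $2m\leq a_n$.
\end{pro}
\begin{proof}
From $m+(i+j)b=(m+ib)+(m+jb)-m$ we get
$$d(i+j)-d(i)-d(j)=\Big\lfloor\frac{r_i+r_j-m}{p}\Big\rfloor.$$
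So \eqref{eq:super} says that, for $0\leq i,j\leq p-1$, the inequality $r_i+r_j<m$ forces $i+j\geq p$.

Call a pair of integers $(x,x')$ \emph{admissible} if $1\leq x,x'\leq m<x+x'$. Then $r_i+r_j<m$ if and only if $(m-r_i,m-r_j)$ is admissible. For $1\leq x\leq m$ put $z_x=[xq]_p$, which is not zero. The equation $m-r_i=x$ means $ia\equiv-x\pmod p$. As $aq\equiv(-1)^{n-1}$, its solution is $i=z_x$ for even $n$ and $i=p-z_x$ for odd $n$. Therefore \eqref{eq:super} holds if and only if every admissible pair satisfies
\begin{equation}\label{eq:pairs}
z_x+z_{x'}\geq p\quad(n\text{ even}),\qquad z_x+z_{x'}\leq p\quad(n\text{ odd}).
\end{equation}
For $m=0$ there are no admissible pairs and the proposition holds, so let $m\geq1$. Since $z_m\neq0$, we have $mq\neq p$.

Suppose that $mq<p$. Then $z_x+z_{x'}=(x+x')q$, and $x+x'$ ranges from $m+1$ to $2m$. For even $n$, condition \eqref{eq:pairs} becomes $(m+1)q\geq p$, which by \eqref{eq:cf} means $m=a_n$. For odd $n$ it becomes $2mq\leq p$, which by \eqref{eq:cf} means $2m\leq a_n$.

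Suppose that $mq>p$. By \eqref{eq:cf} the condition in the statement fails, so we assume \eqref{eq:pairs} and seek a contradiction. Let $k=\lfloor p/q\rfloor$. Then $2\leq k<m$, and
$$z_k>p-q,\qquad z_{k+1}<q.$$
The four pairs used below are admissible.
\begin{itemize}
\item Let $n$ be even. The pair $(1,m)$ gives $z_m\geq p-q>q$, so $z_{m-1}=z_m-q<p-q$. Then $z_{k+1}+z_{m-1}<p$, and the pair $(k+1,m-1)$ violates \eqref{eq:pairs}.
\item Let $n$ be odd. The pair $(k,m)$ gives $z_m<q$, so $z_{m-1}=z_m+p-q>p-q$. Then $z_k+z_{m-1}>2(p-q)>p$, and the pair $(k,m-1)$ violates \eqref{eq:pairs}.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} \ref{main2} and \ref{main3}]
In \ref{main2} we have $a\neq0$ and $m=a-h<a\leq\cc$, by Corollary \ref{coro:c}. In \ref{main3} the bound on $\ell$ gives $\cc>p-1\geq m$, and so $a\neq0$ by the same corollary. In both cases Corollary \ref{coro:superadditive} applies, and freeness is equivalent to the condition of Proposition \ref{pro:remainders}.

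Substituting $m=a-h$ in that condition gives \ref{main2}. In \ref{main3} we have $m=p+a-h>a$. If $a>1$, then $m>a_n$ and the condition fails. If $a=1$, then $n=1$ and $a_n=p$, so the condition reads $2(p+1-h)\leq p$. This is equivalent to $h>\frac{p+1}{2}$.
\end{proof}

\section*{AI declaration}

This paper, including its proofs, was written by Claude, an AI model.

\end{document}
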